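\documentclass{LMCS}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{hyperref}

\def\D{\mathcal{D}}
\def\B{\mathcal{B}}
\def\HH{\mathcal{H}}
\def\V{\mathcal{V}}
\def\dto{\Rightarrow}
\def\cl{\mathrm{cl}}
\def\val{\mathrm{val}}
\def\nd#1{\to^{\leq #1}}

\begin{document}

\title[Entailment among Approximate Functional Dependencies]{Entailment,
Deduction Schemes, and Complexity for Approximate Functional Dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
An approximate functional dependency states that a functional dependency
holds once a given fraction of the rows of a table is deleted.
V\"a\"an\"anen proposed a finite calculus for these statements. In 2026,
Fr\"ohlich, H\"aggblom, Hirvonen, and Hirvonen showed that it is
incomplete. They asked whether any finite axiomatization exists and, if
not, whether the missing rules can be expressed as a scheme. We answer both
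questions. We characterize entailment through counterexamples made of a few
blocks of rows with suitable multiplicities, and obtain a single deduction
scheme that is sound and complete. We prove that no calculus with a bounded
number of premises per rule is complete, or even derives error bounds within
a constant factor of the correct ones. We also determine the complexity of
entailment: it is coNEXPTIME-complete, already for antecedents of at most two
attributes and numbers written in unary. A variant of the reduction shows
that entailment among the numerical dependencies of Grant and Minker is
coNEXPTIME-complete as well.
\end{abstract}

\maketitle

\section{Introduction}

Functional dependencies are among the oldest tools of Database Theory, and
their logic is well understood. A dependency $X\to Y$ says that rows which
agree on the attributes $X$ also agree on the attributes $Y$. Entailment
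among such statements is captured by the Armstrong schemes \cite{Arm} and can
be decided in linear time \cite{BB}.

Real tables contain errors, so the dependencies found in them often hold only
approximately. A standard way to measure this is the $g_3$ error of Kivinen
and Mannila \cite{KM}, employed for instance by the discovery algorithm
TANE~\cite{TANE}: it is the least fraction of rows whose deletion makes the
dependency true. We write $X\to_p Y$ when this fraction is at most $p$. The
same notion appears in team semantics as the approximate dependence
atom~\cite{Vaa}. To remove redundancy from a list of such statements, or to
draw conclusions from it, one must know which of them entail which.

The natural guess is that the Armstrong schemes survive, with errors that add
up under Transitivity. V\"a\"an\"anen \cite{Vaa} gave a calculus of this form
together with a completeness theorem. However, Fr\"ohlich, H\"aggblom,
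Hirvonen, and Hirvonen \cite{FHHH} recently exhibited premises that entail an
error bound of $5/16$, whereas the calculus only reaches $6/16$. They proved
that completeness does hold when each side of a dependency has at most one
attribute. For the general case, they asked whether entailment is finitely
axiomatizable and, if it is not, whether it can still be described by a rule
scheme. We know of no decision procedure for that case in the literature.
Related work covers approximate exclusion and inclusion atoms
\cite{HagE,HagI}, and dependencies whose error is measured by
entropy~\cite{KS}.

Our approach comes from the study of association rules by
Balc\'azar~\cite{Bal}. There, the exact implications are set apart as a
closure operator, and the transactions are classified by their behavior with
respect to the partial rules. Either the resulting counting inequalities add
up to the conclusion, or a few closed sets, repeated with suitable
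multiplicities, form a counterexample. This is how \cite{Bal} finds that two
partial rules may combine with no loss of confidence. The same alternative
appears as linear programming duality in \cite{ABP}, following~\cite{PS}.

We carry this method over to functional dependencies. The obstacle is that a
row does not violate a dependency by itself, but only against other rows. The
unit to be repeated must then be a whole \emph{block} of rows in mutual
conflict. We show that $n+1$ blocks of at most $2^n$ rows suffice for $n$
partial premises. This gives a decision procedure and a sound and complete
deduction scheme (Theorems \ref{char} and~\ref{complete}).

The scheme has arbitrarily many premises, and we prove that this is
unavoidable. Rules with a bounded number of premises miss the correct error
bound by an arbitrarily large factor, and they are incomplete as soon as
antecedents may have two attributes (Theorem~\ref{arity}).

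Finally, we show that blocks of exponential size are really needed, and that
they can encode nondeterministic exponential time. Entailment is therefore
coNEXPTIME-complete (Theorem~\ref{main}). In particular, and with no
complexity-theoretic assumption, it has neither a polynomial-time algorithm
nor proofs of polynomial size. As a by-product, we obtain the same complexity
for numerical dependencies (Theorem~\ref{numerical}).

\section{Preliminaries}

A \emph{dataset} $\D$ is a finite nonempty multiset of rows, each of which
assigns a value to every attribute under consideration. Repeated rows are
allowed, as in the multiteams of \cite{Vaa}. For entailment, this is the same
as working with sets of rows that may have a further attribute acting as an
identifier. Juxtaposition denotes union of sets of attributes, and
$[n]=\{1,\ldots,n\}$.

\begin{defi}
Let $f=U\to V$ be a functional dependency. We denote by $d_{\D}(f)$ the least
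number of rows that must be deleted from $\D$ so that $f$ holds. The
\emph{error} of $f$ is $e_{\D}(f)=d_{\D}(f)/|\D|$. For a rational
$p\in[0,1]$, the \emph{approximate dependency} $U\to_pV$ holds in $\D$ if
$e_{\D}(f)\leq p$. It is \emph{exact}, and written $U\dto V$, if $p=0$; it is
\emph{partial} otherwise. Either side may be empty.
\end{defi}

We drop the subscript $\D$ when it is clear. A finite set $\Delta$ of
approximate dependencies \emph{entails} $\varphi$, written
$\Delta\models\varphi$, if $\varphi$ holds in every dataset in which $\Delta$
holds. Two facts are immediate from the definition.

\begin{fact}\label{basic}
\hfill
\begin{enumerate}[(1)]
\item If $f$ follows from $f_1,\ldots,f_h$ as ordinary functional
dependencies, then $e(f)\leq\sum_j e(f_j)$.
\item If $\D$ is partitioned into $\D_1,\ldots,\D_h$, then
$d_{\D}(f)\geq\sum_j d_{\D_j}(f)$. Equality holds if the antecedent of $f$ is
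nonempty and different parts share no value.
\end{enumerate}
\end{fact}

\section{Characterizing Entailment}\label{secchar}

In this section we fix a finite set $\B$ of exact dependencies, functional
dependencies $f_i=X_i\to Y_i$ with bounds $p_i$ for $i\in[n]$, and a target
$X\to Y$. We ignore all other attributes. Let
$\Sigma=\{X_i\to_{p_i}Y_i : i\in[n]\}$ and
$$
e^*=\sup\{e_{\D}(X\to Y) : \B\cup\Sigma \mbox{ holds in } \D\}.
$$
Then $\B\cup\Sigma\models X\to_qY$ if and only if $e^*\leq q$.

\subsection{Marks and Blocks}

We begin by recording, in each row, the premises for which it is deleted.

\begin{defi}
A \emph{marked dataset} is a dataset that satisfies $\B$ and in which each
row $t$ has a \emph{mark} $\mu(t)\subseteq[n]$ such that, for every $i$, the
rows with $i\notin\mu(t)$ satisfy $f_i$. We say that $t$ \emph{keeps} $i$ if
$i\notin\mu(t)$.

For $M\subseteq[n]$, let $\cl_M(X)$ be the closure of $X$ under $\B$ and the
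dependencies $f_i$ with $i\notin M$. We call $M$ a \emph{cut} if
$Y\not\subseteq\cl_M(X)$.
\end{defi}

Every dataset that satisfies $\B$ can be marked so that each $i$ lies in
exactly $d(f_i)$ marks.

\begin{defi}
A \emph{block} is a marked dataset whose rows all agree on $X$ and pairwise
disagree on $Y$. A \emph{tableau} is a marked dataset together with a
partition of it into blocks.
\end{defi}

\begin{lem}\label{layers}
\hfill
\begin{enumerate}[\em(1)]
\item Every marked dataset can be partitioned into blocks $G$ in such a way
that $\sum_G(|G|-1)=d(X\to Y)$.
\item If $s$ and $t$ are different rows of a block, then $\mu(s)\cup\mu(t)$
is a cut.
\end{enumerate}
\end{lem}

\proof
(1) Take a class of rows with a common value of $X$ and group it by the value
of $Y$. Let the $j$-th block consist of the $j$-th row of each group that has
one. The number of blocks is the size of the largest group, which is the
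number of rows of the class that survive an optimal deletion. Now sum over
the classes.

(2) The pair $s,t$ agrees on $X$ and satisfies $\B$ and every $f_i$ kept by
both rows. Hence it agrees on $\cl_{\mu(s)\cup\mu(t)}(X)$, but it does not
agree on $Y$.\qed

A \emph{weight vector} is a rational vector
$\lambda=(\lambda_0,\ldots,\lambda_n)$ with $\lambda_i\geq0$ for $i\geq1$.
The weight of a mark is $\lambda(M)=\lambda_0+\sum_{i\in M}\lambda_i$, and
the weight of a block is $\lambda(G)=\sum_{t\in G}\lambda(\mu(t))$. We take
$\lambda_0=0$ whenever it is not specified.

\begin{lem}\label{weights}
If $\lambda(G)\geq|G|-1$ for every block $G$, then every dataset satisfying
$\B$ has
$$
e(X\to Y)\leq\lambda_0+\sum_{i\in[n]}\lambda_i\,e(f_i).
$$
\end{lem}

\proof
Mark $\D$ with $d(f_i)$ occurrences of each $i$, and partition it as in
Lemma~\ref{layers}. Then
$d(X\to Y)\leq\sum_G\lambda(G)=\lambda_0|\D|+\sum_i\lambda_i\,d(f_i)$.\qed

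\begin{exa}\label{halves}
Suppose that every cut has at least two elements, and that no block has three
rows with singleton marks. Then Lemma~\ref{weights} applies with
$\lambda_i=1/2$ for all $i\in[n]$. Indeed, if a row of a block has the empty
mark, then all the other marks are cuts and weigh at least~1. Otherwise, at
most two marks weigh $1/2$ and the rest weigh at least~1. We give two
instances.

(a) Let $f_1=X\to A_1A_2$, $f_2=X\to A_1A_3$, $f_3=A_1\to Y$, and
$\B=\{A_2A_3\dto Y\}$. Any two of the $f_i$ yield $X\to Y$, so cuts have at
least two elements. Three rows of a block with singleton marks would be
marked $\{1\}$, $\{2\}$, $\{3\}$. The first two would agree with the third on
$A_1$, and hence with each other on $Y$, which is impossible. With bounds
$1/8$, $2/8$, $2/8$ we obtain $X\to_{5/16}Y$. This is the entailment found in
\cite{FHHH}; the further premise $\emptyset\dto X$ used there is not needed.

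(b) Attach sets of attributes $Z_1,\ldots,Z_5$ to the vertices of a
pentagon, in cyclic order. Let $f_a=X\to Z_a$, and let $\B$ consist of
$Z_aZ_bZ_c\dto Y$ for the five vertex covers $\{a,b,c\}$ of size three. Every
cut contains an edge, and the pentagon has no triangle. Hence $\B$ implies
\begin{equation}\label{pentagon}
e(X\to Y)\leq\frac12\sum_{a=1}^5e(X\to Z_a).
\end{equation}
\end{exa}

\subsection{Canonical Counterexamples}

A block may be arbitrarily large, because rows marked with a cut can be
multiplied at will. We handle these rows separately.

\begin{defi}
A \emph{cut block} is a block with a single row, whose mark is a cut. A block
is \emph{reduced} if it is a cut block or if none of its marks is a cut. Its
\emph{gain} $g(G)$ is 1 in the first case and $|G|-1$ in the second. A
tableau $T$ is reduced if all its blocks are. In that case, $\val(T)$ is the
optimum of the following linear program, with one variable $w_G\geq0$ per
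block:
$$
\mbox{maximize }\sum_Gg(G)w_G\quad\mbox{subject to}\quad
\sum_G|G|w_G=1,\qquad\sum_G\mu_i(G)w_G\leq p_i\quad(i\in[n]).
$$
Here $\mu_i(G)$ is the number of rows of $G$ whose mark contains $i$. We set
$\val(T)=-\infty$ if the program is infeasible.
\end{defi}

By Lemma~\ref{layers}(2), the marks of a reduced block are pairwise
different, so it has at most $2^n$ rows. Up to renaming of values, there are
thus finitely many reduced tableaux with a given number of blocks.

\begin{thm}\label{char}
Every reduced tableau $T$ has $\val(T)\leq e^*$, and equality holds for some
reduced tableau with at most $n+1$ blocks.
\end{thm}

\proof
For the first claim, let $w$ be a rational optimal solution for $T$, and let
$H$ be a positive integer such that all the $Hw_G$ are integers. We build a
dataset of $H$ rows. If $G$ is not a cut block, we take $Hw_G$ copies of each
of its rows. If $G=\{t\}$ is a cut block, we take $Hw_G$ rows that agree with
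$t$ on $\cl_{\mu(t)}(X)$ and have, on the other attributes, values that occur
nowhere else. Each new row inherits the mark of the row it comes from.

We check that this is a marked dataset. Let $s'$ and $t'$ be different new
rows, coming from $s$ and $t$. Let $U\to V$ belong to $\B$ or be an $f_i$
kept by both, and assume that $s'$ and $t'$ agree on $U$. If $t'$ comes from
a cut block, then $U\subseteq\cl_{\mu(t)}(X)$, because its remaining values
are unique. Hence $V\subseteq\cl_{\mu(t)}(X)$ as well. In every case, then,
$t'$ agrees with $t$ on $UV$, and likewise $s'$ agrees with $s$ on $UV$. Now
$s$ and $t$ agree on $U$, hence on $V$, and so do $s'$ and $t'$.

Each $i$ lies in at most $p_iH$ marks, so $\B\cup\Sigma$ holds. The rows
coming from a block $G$ force $Hw_G\,g(G)$ deletions for $X\to Y$, or at
worst one fewer if $G$ is a cut block. By Fact~\ref{basic}(2), the error of
$X\to Y$ is at least $\val(T)-c/H$, where $c$ is the number of cut blocks.
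Letting $H$ grow, we get $\val(T)\leq e^*$.

For the second claim, let $\D$ satisfy $\B\cup\Sigma$. Mark it with at most
$p_i|\D|$ occurrences of each $i$, and partition it as in
Lemma~\ref{layers}. Then move each row marked with a cut into a block of its
own. The resulting tableau is reduced, and its gains add up to at least
$d(X\to Y)$. The choice $w_G=1/|\D|$ shows that its value is at least
$e_{\D}(X\to Y)$. The program is bounded and has $n+1$ constraints besides
nonnegativity, so it has an optimal solution with at most $n+1$ nonzero
variables. Discarding the other blocks leaves a reduced tableau of the same
value. Since only finitely many values arise from tableaux with at most $n+1$
blocks, the largest of them is at least $e^*$.\qed

\begin{cor}\label{upper}
Entailment among approximate functional dependencies is decidable, and
belongs to coNEXPTIME.
\end{cor}

\proof
To refute $\B\cup\Sigma\models X\to_qY$, guess a reduced tableau with at most
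$n+1$ blocks, hence at most $(n+1)2^n$ rows. Verify that it is one, and that
its value exceeds~$q$.\qed

\subsection{A Sound and Complete Deduction Scheme}

We now pass to the dual program. A weight vector $\lambda$ \emph{pays for} a
reduced block $G$ if $\lambda(G)\geq g(G)$. A finite set $\Lambda$ of weight
vectors is \emph{adequate} if, for each reduced tableau with at most $n+1$
blocks, some $\lambda\in\Lambda$ pays for all its blocks. Adequacy is a
finite combinatorial condition on the attribute sets involved, and does not
depend on the bounds $p_i$. The scheme of \emph{Weighted Transitivity} is

\smallskip
$(W)\quad\displaystyle
\frac{\B,\qquad X_1\to_{p_1}Y_1,\quad\ldots,\quad X_n\to_{p_n}Y_n}{X\to_qY}$

\smallskip\noindent
provided that, for some adequate $\Lambda$, we have
$q\geq\lambda_0+\sum_i\lambda_ip_i$ for all $\lambda\in\Lambda$.

\begin{thm}\label{complete}
$\B\cup\Sigma\models X\to_qY$ if and only if $X\to_qY$ follows from
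$\B\cup\Sigma$ by one application of $(W)$. If no premise has an empty
antecedent, then $\Lambda$ can be taken to consist of a single vector.
\end{thm}

\proof
The dual of the program for $T$ minimizes $\lambda_0+\sum_i\lambda_ip_i$ over
the weight vectors that pay for all the blocks of $T$. Soundness follows from
weak duality and Theorem~\ref{char}.

Conversely, assume $e^*\leq q$, and let $T$ be reduced. The dual program is
feasible, as shown by $\lambda_0=1$. It is therefore either unbounded or has
optimum $\val(T)\leq q$. In both cases it has a rational solution with
objective value at most $q$. We put into $\Lambda$ one such solution for each
of the finitely many $T$ with at most $n+1$ blocks.

If all antecedents are nonempty, take one copy of every reduced block, with
no value shared between different blocks. Rows from different blocks agree on
no antecedent, so the union is a reduced tableau. By the first claim of
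Theorem~\ref{char}, the previous paragraph applies to it. It gives one vector
that pays for every reduced block.\qed

Every use of Lemma~\ref{weights} is an instance of $(W)$ with
$\Lambda=\{\lambda\}$. To see this, note that any number $m$ of rows marked
with a cut $M$, and pairwise agreeing exactly on $\cl_M(X)$, form a block.
The hypothesis of the lemma gives $m\lambda(M)\geq m-1$ for all $m$, so
$\lambda$ also pays for the cut blocks.

\section{Deduction Schemes of Bounded Arity}

Can $(W)$ be replaced by finitely many rules of the usual kind? We give a
negative answer under a generous notion of rule.

\begin{defi}
A \emph{$k$-ary step} infers an approximate dependency $\varphi$ from a
finite set of premises that entails $\varphi$ and has at most $k$ partial
members. A \emph{$k$-ary derivation} is a finite sequence of such steps.
\end{defi}

A step may use any number of exact premises, any computation on the bounds,
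and any new attributes. For each finite set of sound rules, with a fixed
number of premises each, there is a $k$ such that all its derivations are
$k$-ary. Following the method of \cite{CFP}, we will exhibit a set that is
closed under $k$-ary steps but not under entailment.

We need a classical fact about hypergraphs. A set of vertices is
\emph{independent} if it contains no edge. A \emph{cycle of length $h\geq2$}
is a cycle through $h$ vertices and $h$ edges in the incidence graph.

\begin{fact}\label{girth}
\cite{EH}
For all integers $s,h\geq2$ and all $\varepsilon>0$, there is a hypergraph on
some vertex set $[n]$ whose edges have size $s$, which has no cycle of length
at most $h$, and whose independent sets have at most $\varepsilon n$
vertices.
\end{fact}

\begin{thm}\label{arity}
Let $k\geq1$ and $s\geq2$, and let $0<p\leq1/s$ be rational. There is a
finite set $\Delta$ of approximate dependencies, with antecedents of at most
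$s$ attributes and consequents of one attribute, such that:
\begin{enumerate}[\em(1)]
\item $\Delta\models X\to_{3p/2}Y$;
\item if $X\to_qY$ has a $k$-ary derivation from $\Delta$, then $q\geq sp$.
\end{enumerate}
\end{thm}

\proof
Take $\HH$ from Fact~\ref{girth}, with $h=ks$ and $\varepsilon=1/18$. The
attributes are $X$, $Y$, and $A_v$ for $v\in[n]$. Let $f_v=X\to A_v$, and let
$\B$ contain $\{A_v:v\in E\}\dto Y$ for each edge $E$ of $\HH$. We set
$\Delta=\B\cup\{X\to_pA_v:v\in[n]\}$.

For (1), consider a block of $m\geq2$ rows, and let $\kappa_v$ be the number
of its rows that keep~$v$. By Lemma~\ref{layers}(2), the vertices kept by two
different rows form an independent set. Counting ordered pairs of rows,
$$
\sum_v\kappa_v(\kappa_v-1)\leq m(m-1)\frac n{18}\leq(m-1)^2\,\frac n9 .
$$
Since $\max(\kappa_v-1,0)^2\leq\kappa_v(\kappa_v-1)$, the Cauchy--Schwarz
inequality gives $\sum_v(\kappa_v-1)\leq n(m-1)/3$. Thus
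$\sum_t|\mu(t)|=\sum_v(m-\kappa_v)\geq2n(m-1)/3$, and Lemma~\ref{weights}
applies with all $\lambda_v=3/(2n)$.

For (2), let $f$ be a functional dependency on any attributes. Say that
$J\subseteq[n]$ \emph{yields} $f$ if $f$ follows from
$\B\cup\{f_v:v\in J\}$. Let $c(f)$ be the least size of a set that yields
$f$ if this is below $s$, and let $c(f)=s$ otherwise. Define
$$
\Gamma=\{U\to_qV : q\geq c(U\to V)\,p\}.
$$
Then $\Delta\subseteq\Gamma$ and $c(X\to Y)=s$, so it suffices to show that
$\Gamma$ is closed under $k$-ary steps. We first prove the following.

\smallskip\noindent{\sl Claim}.
Let $f=U\to V$, $c=c(f)\geq1$, and $|J|\leq ks$. There are pairwise disjoint,
possibly empty sets $M_1,\ldots,M_c\subseteq J$ such that no $J-M_j$
yields~$f$.

\smallskip
If $J$ does not yield $f$, take all the $M_j$ empty. Otherwise, since $\B$
alone does not give $f$, we have $X\in U$, and $V-U$ contains only $Y$ and
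attributes $A_v$. Let $P=\{v:A_v\in U\}$ and $R=\{v:A_v\in V-U\}$. Each
$v\in R$ belongs to every set that yields $f$. So $R\subseteq J$, and each
singleton of $R$ can serve as one of the $M_j$. We are done if $|R|\geq c$.

Assume that $c'=c-|R|\geq1$. Then $R$ does not yield $f$, so $Y\in V-U$. For
every edge $E$, the set $R\cup(E-P)$ yields $f$, whence
$|E-(P\cup R)|\geq c'$. Let $J'=J-(P\cup R)$, and consider the edges $E$ with
$E-(P\cup R)\subseteq J'$. Their incidence graph with $J'$ is a forest,
because $|J'|\leq ks$. Root each tree at a vertex of $J'$ and process these
edges from the root down. When an edge is reached, at most one of its
vertices in $J'$ has been colored. We can therefore color $J'$ with $c'$
colors so that each of these edges sees all of them. If $M$ is a color class,
then $P\cup(J-M)$ contains no edge, so $J-M$ does not yield $f$. The $c'$
color classes and the singletons of $R$ prove the claim.

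\smallskip
Now take finitely many members of $\Gamma$, at most $k$ of them partial, and
a statement $U\to_qV$ outside $\Gamma$. Thus $q<cp$, where $c=c(U\to V)$. We
construct a dataset that satisfies the former and not the latter. For each
partial premise whose dependency $f'$ has $c(f')<s$, choose a set of size
$c(f')$ that yields $f'$. Let $J$ be the union of these sets. Take
$M_1,\ldots,M_c$ from the claim, and let $Z_j$ be the closure of $U$ under
$\B\cup\{f_v:v\in J-M_j\}$. Note that $V\not\subseteq Z_j$.

For large $H$ with $pH$ an integer, the dataset has $c$ groups of $pH$ rows
each, and a last part of $(1-cp)H$ identical rows. The rows of the $j$-th
group pairwise agree exactly on $Z_j$, and different parts share no value.
Then $\B$ holds, and hence so do all the exact members of $\Gamma$. For
$v\in J$, the dependency $f_v$ can fail only in a group with $v\in M_j$, so
$e(f_v)\leq p$. By Fact~\ref{basic}(1), the premises with $c(f')<s$ hold.
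Those with $c(f')=s$ hold as well, since deleting the $c\leq s$ groups leaves
identical rows. However, $e(U\to V)\geq c(pH-1)/H$, which exceeds $q$ for
large $H$.\qed

\begin{cor}
Entailment among approximate functional dependencies has no sound and
complete axiomatization of bounded arity, and in particular no finite one.
This is so even for antecedents of at most two attributes and consequents of
one attribute.
\end{cor}

With at most one attribute on each side, a finite axiomatization does exist
\cite{FHHH}. The corollary thus applies as soon as antecedents grow beyond
that case.

\section{The Complexity of Entailment}

We now show that the bound of Corollary~\ref{upper} is tight. A
\emph{dependency quantified Boolean formula} has the form
$$
\Phi=\forall x_1\ldots\forall x_r\,\exists y_1(S_1)\ldots\exists y_l(S_l)\;\phi,
$$
where $S_j\subseteq\{x_1,\ldots,x_r\}$ and $\phi$ is a conjunction of
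clauses. It is \emph{true} if there are functions
$F_j:\{0,1\}^{S_j}\to\{0,1\}$ such that, with $y_j=F_j$, every assignment to
the $x_i$ satisfies $\phi$.

\begin{fact}\label{dqbf}
\cite{PRA}
Deciding whether $\Phi$ is true is NEXPTIME-complete, even if each clause has
at most three literals.
\end{fact}

We assume that clauses are nonempty and mention no variable twice. This
problem has been used before for lower bounds in logics of dependence with
Boolean connectives, for instance in \cite{LV}. Here we have no connectives,
and no way to name a value or to bound a domain. We will obtain these from
the error bounds.

\subsection{The Reduction}

Let $I$ consist of $x_1,\ldots,x_r$, a new variable $z$, and $l+1$ new
padding variables. Put
$$
N=|I|=r+l+2,\qquad Q=2^N,\qquad\V=I\cup\{y_1,\ldots,y_l\},\qquad\nu=|\V|.
$$
Note that $\nu\leq2(N-1)\leq Q-2$. The \emph{keys} are the set $I$ and the
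sets $(I-\{z\})\cup\{y_j\}$. Each key has $N$ elements, and each variable
lies in some key.

The attributes are $X$, $Y$, and, for each $v\in\V$, three attributes
$A_{v,0}$, $A_{v,1}$, $C_v$. For $S\subseteq\V$ we write
$C_S=\{C_v:v\in S\}$. Given a rational $p\in(0,1/2]$, the set $\Delta_\Phi$
consists of the $2\nu$ partial dependencies $X\to_pA_{v,a}$, indexed by the
pairs $(v,a)$, and of the following exact ones:
\begin{enumerate}[(E1)]
\item $A_{v,a}\dto C_v$ for $v\in\V$ and $a\in\{0,1\}$;
\item $A_{v,0}A_{v,1}\dto Y$ for $v\in\V$;
\item $C_{S_j}C_z\dto C_{y_j}$ for $j\in[l]$;
\item $C_K\dto Y$ for each key $K$;
\item $A_{z,0}A_{v_1,a_1}\cdots A_{v_h,a_h}\dto Y$ for each clause, where
$v_1=a_1,\ldots,v_h=a_h$ is the assignment that falsifies it.
\end{enumerate}
The intention is that a row sets $v$ to $a$ by keeping $(v,a)$. A block of
$m$ such rows has $\nu m$ occurrences in its marks and gains $m-1$, so larger
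blocks are slightly more economical. A block of the full size $Q$ will be a
table of the functions $F_j$.

\begin{lem}\label{yes}
If $\Phi$ is true, there is a dataset $\D_\Phi$ that satisfies
{\em(E1)--(E5)} and in which $e(X\to A_{v,a})\leq1/2$ for all $(v,a)$ and
$e(X\to Y)=1-1/Q$.
\end{lem}

\proof
Extend each $u\in\{0,1\}^I$ to $\V$ by $u(y_j)=F_j(u|_{S_j})\oplus u(z)$. The
dataset has one row for each $u$. In it, $X$ has value 0, $Y$ has value $u$,
and $C_v$ has value $u(v)$. The attribute $A_{v,a}$ has a common value $*$ if
$u(v)=a$, and has value $u$ otherwise.

Two different rows agree on $A_{v,a}$ exactly when both set $v$ to $a$. This
gives (E1) and (E2). It also gives (E5), since no row with $u(z)=0$ falsifies
a clause. Dependency (E3) holds by construction. For (E4), the values on a
key determine $u$, because $u(z)=u(y_j)\oplus F_j(u|_{S_j})$. Finally, each
variable takes each value in exactly half of the rows, and all the rows
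differ on~$Y$.\qed

\begin{lem}\label{no}
If $\Phi$ is false, then every dataset satisfying $\Delta_\Phi$ has
$e(X\to Y)\leq2p\,(1-\frac1{Q-1})$.
\end{lem}

\proof
We show that every block of $m\geq2$ rows satisfies
\begin{equation}\label{cost}
\sum_t|\mu(t)|\geq\nu(m-1)\,\frac{Q-1}{Q-2}.
\end{equation}
The result then follows from Lemma~\ref{weights}, with weight
$\frac{Q-2}{\nu(Q-1)}$ on each of the $2\nu$ partial premises.

Call a row \emph{total} if, for each $v$, it keeps at least one of $(v,0)$
and $(v,1)$. Let there be $m_1$ total rows and $m_0=m-m_1$ other rows. For
each total row $t$, fix a \emph{label} $u_t\in\{0,1\}^{\V}$ such that $t$
keeps $(v,u_t(v))$ for all $v$. Rows that keep $(v,a)$ agree on $A_{v,a}$,
and by (E1) they agree on $C_v$. Hence $C_v$ takes at most two values on the
total rows. Call $v$ \emph{split} if it takes two, and let $b$ be the number
of split variables. If $v$ is split, then two total rows agree on $C_v$ if
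and only if their labels agree on $v$.

By (E2), at most one row keeps both $(v,0)$ and $(v,1)$. Such a row agrees on
$C_v$ with every total row, so there is none if $v$ is split. The number of
occurrences of $(v,0)$ and $(v,1)$ in the marks is $m$, plus the number of
rows that keep neither, minus the number of rows that keep both. Summing
over~$v$,
\begin{equation}\label{excess}
\sum_t|\mu(t)|\geq\nu(m-1)+b+m_0 .
\end{equation}
We claim that
\begin{equation}\label{size}
m_1-1\leq(Q-2)\,b/\nu .
\end{equation}
Since $\nu\leq Q-2$, this implies $m-1\leq(Q-2)(b+m_0)/\nu$, which together
with (\ref{excess}) gives (\ref{cost}). To prove the claim, observe that by
(E4) the total rows pairwise differ on $C_K$ for every key~$K$.

\smallskip\noindent{\sl Case A}: $b<\nu$. Some key contains a variable that
is not split, so $m_1\leq2^\beta$ for $\beta=\min(b,N-1)$. By convexity of
the exponential,
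$$
2^\beta-1\leq\frac{\beta}{N-1}\,(2^{N-1}-1)=\frac{\beta(Q-2)}{2(N-1)}
\leq\frac{b(Q-2)}\nu .
$$

\smallskip\noindent{\sl Case B}: $b=\nu$. We must show that $m_1\leq Q-1$.
Otherwise, the labels restricted to $I$ run through all of $\{0,1\}^I$. By
(E3), and since $y_j$ is split, $u_t(y_j)$ is a function of the restriction
of $u_t$ to $S_j\cup\{z\}$. Setting $z=0$ in it defines a function $F_j$. As
$\Phi$ is false, these functions falsify some clause at some assignment to
the $x_i$. Take two total rows whose labels extend this assignment, set
$z=0$, and differ on a padding variable. Both rows keep all the pairs in the
antecedent of the dependency (E5) for that clause. Hence they agree on $Y$,
which is impossible in a block.\qed

\subsection{Avoiding Large Numbers}

The two lemmas call for a threshold with an exponentially large denominator.
We show next that the premises can produce such a number by themselves,
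through repeated halving with inequality~(\ref{pentagon}). By a \emph{unit}
we mean a new attribute $A$ that comes with the premise $X\to_pA$.

\begin{lem}\label{calibrate}
Given integers $L\geq1$ and $0\leq a<2^L$, put $\tau=2L+a/2^L$. One can
construct, in time polynomial in $L$, a set $\Delta'$ of premises of units
and of exact dependencies, with a distinguished attribute $Y'$, such that all
antecedents are nonempty, no consequent contains $X$, and:
\begin{enumerate}[\em(1)]
\item every dataset satisfying $\Delta'$ has $e(X\to Y')\leq\tau p$;
\item for each positive multiple $h$ of $2^L$, there is a dataset of $\tau h$
rows that satisfies the exact dependencies of $\Delta'$, with
$d(X\to A)\leq h$ for each unit $A$ and $d(X\to Y')=\tau h-1$.
\end{enumerate}
\end{lem}

\proof
Write $a=\sum_{j<L}a_j2^j$ in binary. Let $\theta_0=0$,
$\theta_{j+1}=(\theta_j+a_j)/2$, and $\tau_j=2j+\theta_j$. Then
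$0\leq\theta_j<1$ and $\tau_L=\tau$.

Start with $Y_0=\emptyset$. At stage $j=0,\ldots,L-1$, let $Z_1$ consist of
$Y_j$ and $a_j$ new units. Let $Z_2$ and $Z_5$ consist of $j+1$ new units
each, and $Z_3$ and $Z_4$ of one new unit each. Add a new attribute $Y_{j+1}$
and the five exact dependencies of Example~\ref{halves}(b), with consequent
$Y_{j+1}$. Finally, let $Y'=Y_L$. By induction, Fact~\ref{basic}(1) and
(\ref{pentagon}) give
$$
e(X\to Y_{j+1})\leq\frac p2\,\bigl(\tau_j+a_j+2(j+1)+2\bigr)=\tau_{j+1}\,p ,
$$
which proves (1).

For (2), we assign to each attribute $A\neq X$ a set
$\Omega_A\subseteq[0,\tau)$. It will be a finite union of half-open intervals
whose endpoints are multiples of $2^{-L}$. For a set $U$ of attributes, let
$\Omega_U$ be the union of the sets of its members. We require that units
have length~1, that $\Omega_{Y_j}=[0,\tau_j)$, and that
$\Omega_V\subseteq\Omega_U$ for each exact dependency $U\dto V$.

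At stage $j$, write $\theta=\theta_{j+1}$. The unit of $Z_1$, if there is
one, receives $[\tau_j,\tau_j+1)$, so that $\Omega_{Z_1}=[0,2j+2\theta)$.
Divide $[0,\tau_{j+1})$ into five consecutive intervals, for the edges $12$,
$51$, $23$, $45$, $34$ of the pentagon, with respective lengths
$$
j+\theta,\qquad j+\theta,\qquad1-\theta,\qquad1-\theta,\qquad\theta .
$$
The two intervals at vertex 1 make up $\Omega_{Z_1}$. Those at vertex 2 have
total length $j+1$, as do those at vertex 5. Those at vertex 3 have total
length 1, as do those at vertex 4. At each of these four vertices, we
distribute the two intervals among its units. A vertex cover meets all five
edges, so the requirements are met.

The dataset has one row for each multiple $\omega$ of $1/h$ in $[0,\tau)$.
Its value on $A$ is private to the row if $\omega\in\Omega_A$, and is 0
otherwise; its value on $X$ is 0. Two different rows that agree on $U$ lie
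outside $\Omega_U$. If $U\dto V$ belongs to $\Delta'$, they lie outside
$\Omega_V$ too, and so they agree on $V$. Each unit has $h$ private values,
and all the rows differ on $Y'$.\qed

We can now prove the main result of this section.

\begin{thm}\label{main}
Entailment among approximate functional dependencies is
coNEXP\-TIME-complete. It remains so for antecedents of one or two attributes
and consequents of one attribute, under either of the following further
restrictions:
\begin{enumerate}[\em(1)]
\item all the partial premises have the bound $p$, for any fixed rational
$p\in(0,1/2]$;
\item all the partial premises have the same bound, and all numerators and
denominators in the input are written in unary.
\end{enumerate}
\end{thm}

\proof
Membership is Corollary~\ref{upper}. For hardness, we reduce from the
complement of the problem in Fact~\ref{dqbf}. Below, $H$ is large and
divisible enough for all row counts to be integers.

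For (1), let $q=2p\,(1-\frac1{Q-1})$, which has polynomially many bits. If
$\Phi$ is false, then $\Delta_\Phi\models X\to_qY$ by Lemma~\ref{no}. If
$\Phi$ is true, build a dataset of $H$ rows. Of these, $2pH$ are obtained by
repeating the rows of $\D_\Phi$ equally often, and the rest are copies of one
row with new values. This dataset satisfies $\Delta_\Phi$ and has
$e(X\to Y)=2p\,(1-1/Q)>q$.

For (2), apply Lemma~\ref{calibrate} with $L=2N$ and $a=2Q+2$. The number
$\theta=a/2^L$ satisfies
$$
\frac2Q<\theta=\frac2Q+\frac2{Q^2}\leq\frac2{Q-1}.
$$
Let $p=1/(2L+3)$ and $q=(2L+2)p$. The premises are $\Delta_\Phi$ and
$\Delta'$, which share only the attribute $X$, together with $YY'\dto Y^*$
for a new attribute $Y^*$. The conclusion is $X\to_qY^*$. If $\Phi$ is false,
Fact~\ref{basic}(1) gives
$$
e(X\to Y^*)\leq\Bigl(2-\frac2{Q-1}+2L+\theta\Bigr)p\leq q .
$$
If $\Phi$ is true, build a dataset of $H$ rows in three parts. The first has
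$2pH$ rows from $\D_\Phi$, as above. The second has the $\tau pH$ rows given
by Lemma~\ref{calibrate}(2) for $h=pH$. In each of these two parts, the
attributes that belong only to the other construction are constant. The
remaining rows are identical; there is room for them because $(2+\tau)p<1$.
Rename values so that the parts share none, and let $Y^*$ hold the pair of
values of $Y$ and $Y'$. Each partial premise needs deletions in one part
only, so all the premises hold by Fact~\ref{basic}(2). Moreover,
$$
e(X\to Y^*)\geq\Bigl(2-\frac2Q+2L+\theta\Bigr)p-\frac1H>q
$$
for large $H$.

It remains to shorten the antecedents. Only exact premises have long ones.
Replace $A_1\cdots A_h\dto A$, for $h>2$, by the chain $A_1A_2\dto B_2$,
$B_2A_3\dto B_3$, \dots, $B_{h-1}A_h\dto A$, with new attributes $B_j$. The
chain implies the original dependency. Conversely, a dataset satisfying the
original one satisfies the chain if $B_j$ holds the tuple of values of
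$A_1,\ldots,A_j$. Entailment is therefore unchanged.\qed

\begin{cor}
Entailment among approximate functional dependencies cannot be decided in
polynomial time. No sound and complete proof system for it, with proofs
checkable in polynomial time, has proofs of polynomial size.
\end{cor}

\proof
Either possibility gives $\mathrm{coNEXPTIME}\subseteq\mathrm{NP}$. Then
$$
\mathrm{NEXPTIME}\subseteq\mathrm{coNP}\subseteq\mathrm{EXPTIME}
\subseteq\mathrm{coNEXPTIME}\subseteq\mathrm{NP},
$$
contradicting the nondeterministic time hierarchy theorem.\qed

In our hard instances, $e^*$ is exponentially close to $q$. The following
statement shows that large blocks matter only in that situation. We return to
the notation of Section~\ref{secchar}.

\begin{prop}\label{slack}
Let $h\geq2$. Some reduced tableau with at most $n+1$ blocks, each of at most
$h$ rows, has value at least $(1-1/h)e^*$. Hence, for fixed $h$,
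distinguishing $e^*\leq q$ from $(1-1/h)e^*>q$ is in coNP.
\end{prop}

\proof
Start from an optimal tableau and solution. If a block $G$ has $m>h$ rows,
order them cyclically. Replace $G$ by $m$ blocks, which are copies of its $m$
runs of $h$ consecutive rows, each with variable $w_G/h$. The constraints are
unaffected, and the contribution $(m-1)w_G$ becomes $m(1-1/h)w_G$. Then
reduce the number of blocks as in Theorem~\ref{char}. The resulting tableau
is a certificate of polynomial size.\qed

\subsection{Numerical Dependencies}

Grant and Minker \cite{GM} studied a different relaxation. The
\emph{numerical dependency} $U\nd{b}V$ says that each value of $U$ occurs
with at most $b$ values of $V$; thus $U\nd1V$ is $U\dto V$. These
dependencies have no finite axiomatization, by the work of Grant and Minker.
Ciaccia, Golfarelli, and Rizzi \cite{CGR} treat their entailment in
exponential space, and prove NP-hardness of derivability in a sound but
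incomplete calculus. A related coNEXPTIME lower bound is known for
conditional independence with bounded cardinalities \cite{Mak}. A variant of
our encoding gives the exact complexity for numerical dependencies. This
time, bounded domains come for free, and only the names of the truth values
must be simulated.

\begin{thm}\label{numerical}
Entailment among numerical dependencies, with bounds written in binary, is
coNEXPTIME-complete, even if all the bounds in the premises are at most~$7$.
\end{thm}

\proof
Numerical dependencies are preserved when rows are deleted. Hence, if
$X\nd bY$ is not entailed, there is a counterexample with $b+1$ rows. This
gives membership.

For hardness, take $\Phi$ as in Fact~\ref{dqbf}. The attributes are $X$, $Y$,
and $C_v$, $P_v$, $R_{v,0}$, $R_{v,1}$ for each variable $v$ of $\Phi$. In
the following premises, $x$ ranges over the universal variables, $v$ over all
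variables, and $a$ over $\{0,1\}$:
\begin{enumerate}[(N1)]
\item $X\nd2C_x$ and $X\nd2P_v$;
\item the set of all the $C_x$ and all the $P_v$ determines $Y$;
\item $XC_{S_j}\dto C_{y_j}$ for $j\in[l]$;
\item $C_vP_v\dto R_{v,0}R_{v,1}$ and $C_vR_{v,0}R_{v,1}\dto P_v$;
\item $X\nd3C_xR_{x,a}$;
\item $X\nd{2^h-1}R_{v_1,a_1}\cdots R_{v_h,a_h}$ for each clause, where
$v_1=a_1,\ldots,v_h=a_h$ is the assignment that falsifies it.
\end{enumerate}
The conclusion is $X\nd{b}Y$ with $b=2^{2r+l}-1$.

Suppose that $\Phi$ is true. Take one row for each choice of Boolean values
for the $C_x$ and the $P_v$, with $X$ constant and all the values of $Y$
different. Let $C_{y_j}$ be given by $F_j$. Let $R_{v,a}$ equal $P_v$ if
$C_v=a$, and 0 otherwise. Then (N1)--(N4) hold. The combination $(1-a,1)$ is
missing in (N5), and the all-ones combination is missing in (N6). So all the
premises hold, and the conclusion fails.

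Conversely, suppose that $b+1$ rows satisfy the premises, agree on $X$, and
pairwise differ on $Y$. By (N1) and (N2), each $C_x$ and each $P_v$ takes two
values, and every combination of them occurs. By (N3), all the $C_v$ are
functions of the $C_x$. Fix a value $c$ of $C_v$. By (N4), on the rows with
$C_v=c$, both $R_{v,0}$ and $R_{v,1}$ are functions of $P_v$, and at least
one of them is injective. Let $\ell_v(c)$ be an index $a$ for which
$R_{v,a}$ is injective. By (N5), the two values of each $C_x$ receive
different indices. Therefore $\ell_{y_j}(C_{y_j})$ is a function $F_j$ of the
bits $\ell_x(C_x)$ for $x\in S_j$. Assume that these functions falsify a
clause at some assignment. Fixing the $C_x$ accordingly and varying
$P_{v_1},\ldots,P_{v_h}$ produces $2^h$ combinations, against (N6). Hence
$\Phi$ is true.\qed

\section{Discussion}

We have answered both axiomatization questions raised in \cite{FHHH}, for
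rational error bounds. The missing rules are the instances of one scheme, and
they cannot be generated by rules of bounded arity. The side condition of the
scheme is expensive to check. Theorem~\ref{main} shows that every complete
calculus must have either expensive steps or long derivations.

The comparison with association rules explains where this cost comes from.
In both settings, a counterexample is a mixture of a few kinds of objects,
and valid inferences are weighted sums of counting inequalities. In
\cite{Bal} the objects are single transactions. Here they are blocks, and a
block of $m$ rows forces $m-1$ deletions. The difference between $m$ and
$m-1$ lets an error bound detect whether an exponentially large block exists.
When a fixed relative slack is tolerated, small blocks suffice, by
Proposition~\ref{slack}.

Some questions remain. Our lower bound covers a fixed bound for the premises,
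and also unary numbers, but we do not know the complexity when the bounds of
the premises and of the conclusion are all fixed in advance. We have not
treated irrational bounds, nor datasets that are required to have no repeated
rows and no spare attribute. Finally, it would be useful to find classes of
premises, beyond the unary ones, for which blocks of bounded size always
suffice. Such classes would be the natural place to look for minimum-size
bases of approximate dependencies.

\end{document}
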